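\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sea}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{A positive Lyapunov exponent forces a gap in the Hurst exponent: the Chirikov and 2D Froeschl\'e maps at every parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relation between the maximal Lyapunov exponent (mLE) $\lambda$ and the Hurst exponent (HE) $H$ of the momentum is proved for the Chirikov standard map. For every parameter $K$, almost every orbit with $\lambda>0$ is of one of three types. It has bounded momentum and $H=0$, or it is uniformly accelerated and has $H=1$, or it belongs to a single Bernoulli component, the chaotic sea, on which the lower HE is constant and at least $1/2$. Hence typical chaotic orbits never have $0<H<1/2$. No rate of correlation decay is assumed. For $K\ge32$, almost every orbit with $\lambda>\ln2$ lies in the sea. In the same range of $K$, every $H\in(0,1)$ is attained by some chaotic orbit, so the restriction to typical orbits is necessary. The 2D Froeschl\'e map is conjugate to the Chirikov map and obeys the same theorems.
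\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The Chirikov standard map \cite{Chirikov} is the basic model of a conservative system in which regular and chaotic motion coexist. Its orbits are commonly described by two numbers. The maximal Lyapunov exponent (mLE) $\lambda$ gives the growth rate of small perturbations. The Hurst exponent (HE) $H$ gives the growth of the fluctuations of the momentum with the time scale, and equals $1/2$ for a random walk.

\subsection{Motivation}

Tarnopolski \cite{Tarnopolski} computed both exponents for several thousand orbits of the Chirikov map and of the 2D Froeschl\'e map \cite{Froeschle}. He found rank correlations of $0.83$ and $0.75$, and recovered $H$ from $\lambda$ by machine learning. The cause of the relation was left open.

The rigorous results on typical orbits that are closest to this question concern large values of the parameter $K$. Positivity of $\lambda$ on a set of positive area was established in Ref.~\cite{OpenAI}. Slijep\v{c}evi\'c \cite{Slijepcevic} then showed that the mean of $\lambda$ is $\ln K+O(1)$. These statements give no information on momentum transport. Blumenthal, De Simoi and Zhang \cite{BDZ} proved a central limit theorem for the momentum as $K\to\infty$, for times $o(K^{1/4})$. The HE, however, requires arbitrarily long times at fixed $K$. Limit theorems at fixed $K$ are available for measures of maximal entropy \cite{SPR}, and Obata \cite{Obata} proved that this measure is unique for large $K$. Those limit theorems rest on exponential mixing. For the area no mixing rate is known, and stickiness near elliptic islands \cite{Duarte} is expected to make mixing slow.

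\subsection{Aims and structure}

The aim of this work is to replace the empirical correlation by theorems valid at fixed $K$ and for infinite time. Theorem~\ref{thm:main} classifies almost all chaotic orbits for every $K$, and shows that their HEs avoid the interval $(0,1/2)$. Theorem~\ref{thm:threshold} gives an explicit threshold, $\lambda>\ln2$, above which the mLE identifies the class. Theorem~\ref{thm:exceptional} shows that a null set of exceptions is unavoidable.

Sect.~\ref{sec:methods} defines the exponents and lists the facts used from Pesin theory. Sect.~\ref{sec:models} introduces the maps and their known topological structure. The classification is proved in Sect.~\ref{sec:results}, and the inference of $H$ from $\lambda$ is treated in Sect.~\ref{sec:inference}. Sect.~\ref{sec:discussion} compares the results with the numerical ones and states what remains open.

\section{Methods}
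\label{sec:methods}

\subsection{Maximal Lyapunov exponent}
\label{sec:mle}

Let $G$ be a smooth diffeomorphism of a two-dimensional torus preserving the normalized area $m$. The mLE is
\begin{equation}
\lambda(z)=\liminf_{n\to\infty}\frac1n\ln\|DG^n(z)\|,
\end{equation}
which is a true limit almost everywhere (a.e.). An orbit is \emph{chaotic} if $\lambda>0$. A point is \emph{forward} (\emph{backward}) \emph{typical} for a measure $\mu$ if its forward (backward) time averages of continuous functions converge to their $\mu$-averages. The following facts are standard \cite{Pesin,BP}.

\begin{enumerate}
\item[(P1)] Up to a null set, $\{\lambda>0\}$ is a union of at most countably many ergodic components of positive area, called here \emph{chaotic components}. Each consists of finitely many cyclically permuted \emph{pieces}, and the return map to a piece is Bernoulli. The normalized area $\mu$ on a component has entropy $\lambda$.

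\item[(P2)] Through $\mu$-a.e.\ $z$ pass a stable curve $W^s(z)$ and an unstable curve $W^u(z)$. The length of a compact arc of $W^s(z)$ tends to zero under iteration. All points of $W^s(z)$ are forward typical for $\mu$. All points of $W^u(z)$ are backward typical, and almost all of them, with respect to length, are also forward typical.

\item[(P3)] Each component contains a compact set $B$ of positive area, made of points as in (P2), which lies in an arbitrarily small square (in suitable affine coordinates) with the following properties. Through each $z\in B$ passes a nearly vertical arc of $W^s(z)$ and a nearly horizontal arc of $W^u(z)$, each joining opposite sides of the square. These \emph{leaves} depend continuously on $z$, and two leaves of one kind are equal or disjoint. For every set $X$,
\begin{equation}
m\{z\in B:\text{ a leaf of $z$ meets }X\}\le C\operatorname{diam}X .
\label{eq:leaves}
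\end{equation}
\end{enumerate}

Inequality (\ref{eq:leaves}) is a form of absolute continuity. The stable leaves meeting $X$ cross some horizontal line within an interval of length $O(\operatorname{diam}X)$. The holonomies between horizontal lines have uniformly bounded Jacobians \cite[Sect.~8.6]{BP}, so Fubini's theorem applies. Unstable leaves are treated in the same way.

Katok's horseshoe theorem \cite{Katok}, \cite[Theorem S.5.9]{KM} is needed in the following form.

\begin{enumerate}
\item[(P4)] Let $\mu$ be ergodic with entropy $h>0$, let $U$ be open with $\mu(U)>0$, and let $\varepsilon>0$. Then there is a compact transitive invariant set $\Gamma$ meeting $U$ such that $\limsup_j j^{-1}\ln\#\{z\in\Gamma:G^jz=z\}>h-\varepsilon$.
\end{enumerate}

\subsection{Hurst exponent}
\label{sec:he}

As in Ref.~\cite{Tarnopolski}, the detrended moving average (DMA) \cite{DMA} is used. For an infinite series $(p_n)$ and a window $w$, put
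\begin{equation}
\sigma^2(w)=\limsup_{N\to\infty}\frac1N\sum_{n=w}^{N}\Big(p_n-\frac1w\sum_{k=0}^{w-1}p_{n-k}\Big)^2 .
\end{equation}
The lower and upper HEs, $H^-$ and $H^+$, are the lower and upper limits of
\begin{equation}
\frac{\ln\max\{\sigma(w),1\}}{\ln w}\qquad\text{as }w\to\infty .
\end{equation}
If they agree, their value is denoted by $H$. For bounded increments, $0\le H^-\le H^+\le1$. Adding a bounded sequence to $(p_n)$ changes $\sigma(w)$ by $O(1)$, and so does not change $H^\pm$. The series $p_n=vn$ has $\sigma(w)=|v|(w-1)/2$.

The classical estimator is the growth exponent of the rescaled range $R_n/S_n$ \cite{MW}. Here $S_n$ is the standard deviation of the first $n$ increments, and
\begin{equation}
R_n=\max_{0\le j\le n}b_j-\min_{0\le j\le n}b_j,\qquad b_j=p_j-p_0-\frac jn(p_n-p_0).
\label{eq:range}
\end{equation}
For bounded increments $S_n$ is bounded, so lower bounds on $R_n$ carry over to $R_n/S_n$.

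\section{Models}
\label{sec:models}

\subsection{Chirikov map}
\label{sec:chirikov}

For $K>0$, let $F:\R^2\to\R^2$ be given by
\begin{equation}
p_{n+1}=p_n+\varphi(x_n),\qquad x_{n+1}=x_n+p_{n+1},\qquad \varphi(x)=\frac K{2\pi}\sin2\pi x .
\label{eq:map}
\end{equation}
It induces area-preserving maps $f$ on $\T^2=\R^2/\Z^2$ and $f_2$ on the double cover $\R^2/(\Z\times2\Z)$. The HE always refers to the real, unreduced momentum. Since $p_n-p_0=\sum_{j<n}\varphi\circ f^j$, it is a function on $\T^2$.

An orbit is called \emph{locked} if $p_n-vn$ is bounded for $n\ge0$, for some rational $v$. A locked orbit is \emph{confined} if $v=0$, and then $H=0$. It is \emph{accelerated} if $v\ne0$, and then $H=1$. The \emph{chaotic sea} is the invariant set
\begin{equation}
\Sea=\{z\in\T^2:\ \lambda(z)>0\text{ and the orbit of $z$ is not locked}\}.
\end{equation}

The map $f$ is homotopic to a Dehn twist and $\int\varphi\,dm=0$. By a theorem of Addas-Zanata, Tal and Garcia \cite{ATG}, there are two possibilities. In the \emph{bounded case}, $|p_n-p_0|$ is uniformly bounded, so all orbits are confined and $\Sea$ is empty. In the \emph{unbounded case}, there are orbits with $\lim p_n/n>0$ and orbits with $\lim p_n/n<0$.

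In the unbounded case, Addas-Zanata \cite{AZ} constructed a closed set $\widetilde\I\subset\R^2$, the region of instability. It is invariant under $F$ and under integer translations, and has two further properties.

\begin{enumerate}
\item[(I1)] Each component of $\R^2\setminus\widetilde\I$, called an \emph{island}, is a bounded open disc whose projection to $\T^2$ is periodic.
\item[(I2)] If open sets $U,V\subset\R^2$ both meet $\widetilde\I$, then $F^n(U)\cap V\ne\emptyset$ for all large $n$.
\end{enumerate}

An island $\widetilde U$ satisfies $F^L\widetilde U=\widetilde U+(i,j)$ for some $L\ge1$ and integers $i,j$. Then $F^{nL}\widetilde U$ is a translate of $\widetilde U$ with vertical component $nj$. Hence every orbit starting in $\widetilde U$ satisfies
\begin{equation}
\sup_{n\in\Z}|p_n-nj/L|<\infty .
\label{eq:island}
\end{equation}
Let $\I\subset\T^2$ be the projection of $\widetilde\I$. By Eq.~(\ref{eq:island}),
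\begin{equation}
\Sea\subset\Lambda:=\I\cap\{\lambda>0\}.
\label{eq:Lambda}
\end{equation}

\subsection{2D Froeschl\'e map}
\label{sec:froeschle}

The second map of Ref.~\cite{Tarnopolski} is
\begin{equation}
p_{n+1}=p_n-k\sin(x_n+p_n),\qquad x_{n+1}=x_n+p_n .
\end{equation}
Put $X_n=(x_n+p_n)/2\pi+1/2$ and $P_n=p_n/2\pi$. Then $P_{n+1}=P_n+\frac k{2\pi}\sin2\pi X_n$ and $X_{n+1}=X_n+P_{n+1}$, which is Eq.~(\ref{eq:map}) with $K=k$. This affine change of variables preserves null sets, $\lambda$ and $H^\pm$. All theorems below therefore hold for both maps.

\section{Results}
\label{sec:results}

\begin{theorem}
\label{thm:main}
Let $K>0$. Either $m(\Sea)=0$, or the following statements hold.
\begin{enumerate}
\item[(a)] Up to a null set, $\Sea$ is a single ergodic component, and $f$ is Bernoulli on it. In particular, $\lambda$, $H^\pm$ and each $\sigma(w)$ are a.e.\ constant on $\Sea$.
\item[(b)] For a.e.\ orbit in $\Sea$, $\liminf_{w\to\infty}\sigma^2(w)/w>0$ and $\sigma(w)=o(w)$.
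\item[(c)] For a.e.\ orbit in $\Sea$, $R_n\ge\sqrt n/\ln^2n$ for all large $n$.
\end{enumerate}
Consequently, for every $K$, almost every chaotic orbit either has bounded momentum and $H=0$, or has $H^-\ge1/2$.
\end{theorem}

The proof has three steps. First, $\Lambda$ is shown to be ergodic, even on the double cover. This forces the existence of two interchangeable orbit segments that transfer different amounts of momentum. Finally, the freedom to interchange them gives the lower bounds.

In view of Sect.~\ref{sec:chirikov}, it is assumed throughout this section that the unbounded case holds and that $m(\Lambda)>0$. The normalized area on $\Lambda$ is denoted by $\mu$.

\subsection{Uniqueness of the chaotic component}

The next proof adapts the rectangle argument of Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures \cite{HHTU}; see also Ref.~\cite{BCS}. Those works assume transitivity. Property (I2) is weaker, because the intersection need not meet $\widetilde\I$, so the argument is given in full.

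\begin{lemma}
\label{lem:unique}
Let $\Lambda_2$ be the preimage of $\Lambda$ in the double cover. Every power $f_2^k$, $k\ge1$, is ergodic on $\Lambda_2$.
\end{lemma}

\begin{proof}
Put $G=f_2^k$. By (P1), it suffices to exclude two distinct chaotic components of $G$ in $\Lambda_2$. Suppose they exist, with normalized areas $\mu'\ne\mu''$. Choose sets $B',B''$ for them as in (P3). Take both squares smaller in area than every piece of either component.

By Eq.~(\ref{eq:leaves}), no single leaf carries positive area. So for $0<t<1$ there is a stable leaf with exactly the fraction $t$ of $B''$ on its left, and an unstable leaf with the fraction $t$ below it. For $t<1/2$, let $Q(t)$ be the curvilinear rectangle bounded by the four leaves with fractions $t$ and $1-t$. Put $Q^+=Q(0.1)$ and $Q^-=Q(0.2)$. The interior of $Q^-$ contains at least one fifth of $B''$. Let $Q'$ be the rectangle built from $B'$ in the same way as $Q^-$.

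Let $n$ be large and let $J=G^n(\partial Q')$. By (I2), $G^nQ'$ meets $Q^-$. The return maps to the pieces are mixing, and the pieces are larger in area than the squares. Hence $G^nQ'\not\subset Q^+$ and $G^{-n}Q^-\not\subset Q'$.

The connected set $Q^-$ thus meets both $G^nQ'$ and its complement, so it meets $J$. Also $J\not\subset Q^+$, since otherwise the disc $G^nQ'$ bounded by $J$ would lie in $Q^+$. Therefore $J$ contains a path in $Q^+$ from $Q^-$ to one of the sides of $Q^+$. This path meets every leaf lying between that side and the corresponding side of $Q^-$. Hence
\begin{equation}
m\{z\in B'':\text{ a leaf of $z$ meets }J\}\ge m(B'')/10 .
\label{eq:tenth}
\end{equation}

On the other hand, $J$ consists of two stable and two unstable arcs. By (P2), almost every point of the unstable arcs is typical for $\mu'$ in both time directions. Such a point lies on no leaf of $B''$, because the points of those leaves are typical for $\mu''$ in at least one direction. The lengths of the stable arcs tend to zero. So the points of $J$ lying on leaves of $B''$ can be covered by countably many sets whose diameters have sum $o(1)$ as $n\to\infty$. By Eq.~(\ref{eq:leaves}), this contradicts Eq.~(\ref{eq:tenth}).
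\end{proof}

It follows that all powers of $f$ are ergodic for $\mu$. By (P1), $\mu$ is Bernoulli.

\subsection{Two orbit segments with different momentum transfer}

Sarig's theorem \cite{Sarig13} provides a two-sided countable Markov shift $(\Sigma,\tau)$ and a H\"older map $\Pi:\Sigma\to\T^2$ with $\Pi\circ\tau=f\circ\Pi$. Here H\"older means that agreement of the coordinates $-n,\dots,n$ makes the values $C\theta^n$-close, with $\theta<1$. The map $\Pi$ is finite-to-one on an invariant Borel set $\Sigma^\#$ which carries all invariant probability measures. The measure $\mu$ lifts to an ergodic measure $\nu$ on $\Sigma$. After restriction to the component carrying $\nu$, the graph of $\Sigma$ is irreducible.

Minus the logarithm of the unstable derivative lifts to a bounded H\"older potential on $\Sigma$. By Ruelle's inequality and Pesin's formula, this potential has zero pressure and $\nu$ is its equilibrium measure \cite[Sect.~5.2]{Sarig11}. The description of such measures by Buzzi and Sarig \cite{BS}, \cite[Sect.~3]{Sarig11} gives the following. The conditional probability of $\omega_0$ given $\omega_1,\omega_2,\dots$ is a positive function $g(\omega)=g(\omega_0,\omega_1,\dots)$, and
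\begin{equation}
|\ln g(\omega)-\ln g(\omega')|\le C\theta^n\quad\text{if }\omega_i=\omega_i'\text{ for }0\le i\le n,\quad n\ge1 .
\label{eq:g}
\end{equation}
(For a periodic graph the cited results are applied to the mixing components. Using blocks of symbols as new symbols makes the estimate valid from $n=1$ on.)

The momentum can be replaced by an integer-valued quantity. The function $p\circ\Pi:\Sigma\to\R/\Z$ is H\"older. On each central cylinder of a large fixed length, its values lie in an arc shorter than $1/2$. It therefore lifts to a H\"older function $P:\Sigma\to[0,2]$. The function
\begin{equation}
d=\varphi\circ\Pi-(P\circ\tau-P)
\end{equation}
is bounded, H\"older and integer-valued, so it depends on finitely many coordinates. Passing to blocks once more, one may assume that $d=d(\omega_0)$. With $d_j=d\circ\tau^j$ and $D_n=\sum_{j=0}^{n-1}d_j$,
\begin{equation}
p_n-p_0=D_n+P\circ\tau^n-P .
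\label{eq:D}
\end{equation}

Fix a vertex $o$. The \emph{weight} of a path $(\alpha_0,\dots,\alpha_\ell)$ of length $\ell$ is $\sum_{j<\ell}d(\alpha_j)$.

\begin{lemma}
\label{lem:loops}
There are two loops $\alpha,\beta$ at $o$, of the same length $\ell$, such that the weight of $\beta$ exceeds that of $\alpha$ by an integer $q\ge1$.
\end{lemma}

\begin{proof}
Suppose not. Any two loops at $o$ have repetitions of equal length. So all loops at $o$ have the same ratio $v\in\mathbb Q$ of weight to length.

For a vertex $b$, take a path from $o$ to $b$, and let $u(b)$ be its weight minus $v$ times its length. Appending a fixed path from $b$ to $o$ shows that $u(b)$ does not depend on the choice. For each edge $b\to b'$ one has $u(b')-u(b)=d(b)-v$. Thus $\Phi(\omega)=u(\omega_0)+P(\omega)$ satisfies $\Phi\circ\tau-\Phi=\varphi\circ\Pi-v$.

Let $\overline\Phi(z)$ be the minimum of $\Phi$ over the finite set $\Pi^{-1}(z)\cap\Sigma^\#$. It is defined $\mu$-a.e., and it is measurable because its sublevel sets are analytic. The shift maps the fibre over $z$ bijectively onto the fibre over $fz$, and changes $\Phi$ by the same amount at each point of the fibre. Hence $\overline\Phi\circ f-\overline\Phi=\varphi-v$.

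On $\Lambda_2$ the momentum is defined modulo $2$. So $\chi=\exp[i\pi(p-\overline\Phi)]$ is well defined there, and $\chi\circ f_2=e^{i\pi v}\chi$. As $v$ is rational, $\chi$ is invariant under a power of $f_2$. By Lemma~\ref{lem:unique} it is a.e.\ constant. But the translation $p\mapsto p+1$ preserves $\Lambda_2$ and the area, and it changes the sign of $\chi$. This is a contradiction.
\end{proof}

\subsection{Lower bounds on the fluctuations}

The correlations of $d$ may decay very slowly. The next lemma avoids them by constructing one observable whose correlations decay exponentially in any case. It plays the role of the likelihood ratio in the Chapman--Robbins inequality \cite{CR}. Bounding fluctuations from below by local modifications is also familiar from statistical mechanics \cite{WA}.

Let $[\alpha]$ and $[\beta]$ be the cylinders on which $(\omega_0,\dots,\omega_\ell)$ equals $\alpha$ and $\beta$, respectively. Both have positive measure \cite{BS}. Let $T$ exchange them by replacing one word with the other, keeping all other coordinates. Write $\E$ for integration with respect to $\nu$.

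\begin{lemma}
\label{lem:xi}
There is a bounded function $\xi$ such that, for every bounded measurable $X$,
\begin{equation}
\E[\xi X]=\int_{[\beta]}(X-X\circ T)\,d\nu .
\label{eq:parts}
\end{equation}
Moreover, there is a constant $C_\xi$ such that $\xi_k=\xi\circ\tau^k$ satisfy
\begin{equation}
\E\Big(\sum_ka_k\xi_k\Big)^2\le C_\xi\sum_ka_k^2
\label{eq:bessel}
\end{equation}
for every finitely supported real sequence $(a_k)$.
\end{lemma}

\begin{proof}
For $\omega\in[\alpha]$ put
\[
r_n(\omega)=\prod_{k=-n}^{\ell-1}\frac{g(\tau^kT\omega)}{g(\tau^k\omega)} .
\]
For $k<0$, the sequences $\tau^kT\omega$ and $\tau^k\omega$ agree in the coordinates $0,\dots,|k|$. By Eq.~(\ref{eq:g}), the logarithm of the $k$th factor is then $O(\theta^{|k|})$. The factors with $k\ge0$ have bounded logarithms, by Eq.~(\ref{eq:g}) with $n=1$. Hence $r_n$ converges uniformly to a bounded function $r$.

This function is H\"older. Indeed, let $\omega,\omega'\in[\alpha]$ agree in the coordinates $-n,\dots,n$, with $n>\ell$. The factors with $k<-n$ contribute $O(\theta^n)$ to each of $\ln r(\omega)$ and $\ln r(\omega')$. The other factors contribute $O\big(\sum_{k<\ell}\theta^{n-k}\big)=O(\theta^n)$ to their difference.

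Given $(\omega_j)_{j\ge\ell}$, the word $(\omega_{-n},\dots,\omega_{\ell-1})$ has probability $\prod_{k=-n}^{\ell-1}g(\tau^k\omega)$. Therefore
\[
\int_{[\beta]}X\circ T\,d\nu=\int_{[\alpha]}Xr_n\,d\nu
\]
whenever $X$ depends only on $(\omega_j)_{j\ge-n}$. Letting $n\to\infty$ and using the monotone class theorem gives the same identity, with $r$ in place of $r_n$, for all bounded $X$. Thus $\xi=\one_{[\beta]}-r\one_{[\alpha]}$ satisfies Eq.~(\ref{eq:parts}).

The function $\xi$ is bounded and H\"older, and $T$ changes only the coordinates $1,\dots,\ell-1$. So Eq.~(\ref{eq:parts}) with $X=\xi_j$ gives $|\E[\xi\xi_j]|=O(\theta^{|j|})$. Eq.~(\ref{eq:bessel}) follows with $C_\xi=\sum_{j\in\Z}|\E[\xi\xi_j]|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The DMA bound.} Put $a_j=j/w$ for $0\le j<w$, and $a_j=0$ otherwise. Then
\[
p_w-\frac1w\sum_{k=0}^{w-1}p_{w-k}=\sum_ja_j\,\varphi\circ f^j .
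\]
By the ergodic theorem, for $\mu$-a.e.\ orbit and all $w$,
\begin{equation}
\sigma(w)=\Big\|\sum_ja_j\,\varphi\circ f^j\Big\|_{L^2(\mu)} .
\label{eq:sigma}
\end{equation}
By Eq.~(\ref{eq:D}), this differs by at most $2$ from $\|Z\|_{L^2(\nu)}$, where $Z=\sum_ja_jd_j$.

By Eq.~(\ref{eq:parts}), $\E[\xi_kd_{k+j}]$ equals $c_j=\nu[\beta]\,(d(\beta_j)-d(\alpha_j))$ for $0\le j<\ell$, and vanishes for all other $j$. The sum of the $c_j$ is $\kappa=q\,\nu[\beta]>0$. Hence
\[
\E\Big[Z\sum_ka_k\xi_k\Big]=\sum_{j=0}^{\ell-1}c_j\sum_ka_ka_{k+j}=\frac{\kappa w}3+O(1).
\]
Since $\sum_ka_k^2\le w/3$, the Cauchy--Schwarz inequality and Eq.~(\ref{eq:bessel}) give
\begin{equation}
\liminf_{w\to\infty}\frac{\sigma^2(w)}w\ge\frac{\kappa^2}{3C_\xi}>0 .
\end{equation}

\emph{The range bound.} Put $Y_n=D_{2n}-2D_n$. Let $N_n$ be the number of $k\in[n,2n-\ell]$ with $\tau^k\omega\in[\beta]$. Replacing $\beta$ by $\alpha$ at such a position lowers $Y_n$ by $q$. For an integer $y$ and $X=\one\{Y_n\ge y\}$, Eq.~(\ref{eq:parts}) therefore gives, for each $k\in[n,2n-\ell]$,
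\[
\E[\xi_kX]=\nu\{\tau^k\omega\in[\beta],\ y\le Y_n<y+q\}.
\]
Summing over $k$ and using Eq.~(\ref{eq:bessel}),
\[
\E\big[N_n\one\{Y_n=y\}\big]\le\sqrt{C_\xi n}.
\]
For $n=2^i$, summing over $y$ yields
\[
\nu\big\{N_n\ge n\nu[\beta]/2,\ |Y_n|\le\sqrt n\,i^{-3/2}\big\}=O(i^{-3/2}).
\]
Also $N_n/n\to\nu[\beta]$ a.e. By the Borel--Cantelli lemma, a.e.\ orbit has $|Y_{2^i}|>2^{i/2}i^{-3/2}$ for all large $i$. If $2^{i+1}\le n<2^{i+2}$, Eqs.~(\ref{eq:range}) and (\ref{eq:D}) give
\[
2R_n\ge|b_{2^{i+1}}-2b_{2^i}+b_0|\ge|Y_{2^i}|-4 .
\]
Thus $\mu$-a.e.\ orbit has $R_n\ge\sqrt n/\ln^2n$ for all large $n$.

\emph{Identification of the sea.} For a locked orbit $R_n$ is bounded. So $\mu$-a.e.\ orbit is not locked, and by Eq.~(\ref{eq:Lambda}),
\begin{equation}
m(\Lambda\setminus\Sea)=0 .
\label{eq:equal}
\end{equation}
This proves (a), (c) and the first part of (b).

Finally, $z\mapsto-z$ commutes with $f$, preserves $\Sea$ and the area, and changes the sign of $\varphi$. Hence $\int\varphi\,d\mu=0$. The mean ergodic theorem gives $\|p_n-p_0\|_{L^2(\mu)}=o(n)$. The sum in Eq.~(\ref{eq:sigma}) is the average of $p_w-p_i$ over $1\le i\le w$, so $\sigma(w)=o(w)$.
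\end{proof}

\section{Inferring the Hurst exponent from the mLE}
\label{sec:inference}

Theorem~\ref{thm:main} allows chaotic orbits inside islands, where $H$ is $0$ or $1$. It is shown next that their mLE is small. Throughout this section $K\ge32$, so that $A=K/2\pi>5$.

\subsection{Method}

The coordinates $(x_{-1},x_0)=(x_0-p_0,x_0)$ are used. Writing $\Delta x_n=x_{n+1}-2x_n+x_{n-1}$, Eq.~(\ref{eq:map}) becomes
\begin{equation}
\Delta x_n=A\sin2\pi x_n,\qquad p_n=x_n-x_{n-1}.
\label{eq:second}
\end{equation}
Put $a=1/50$, and note that $0.125<\sin2\pi a<0.126$. The first lemma is the anti-integrable construction of Aubry and Abramovici \cite{AA}, with explicit constants.

\begin{lemma}
\label{lem:shadow}
Let $(\bar x_n)_{n\ge-1}$ be a sequence in $\frac12\Z$ with $\Delta\bar x_0=0$ and $|\Delta\bar x_n|\le\frac12$ for $n\ge1$. For each $|t|\le\frac12+a$ there is an orbit with $x_{-1}=\bar x_{-1}+t$ and $|x_n-\bar x_n|\le a$ for all $n\ge0$. It depends continuously on $t$.
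\end{lemma}

\begin{proof}
Write $x_n=\bar x_n+u_n$, with $u_{-1}=t$. It suffices to solve
\[
u_n=\frac{(-1)^{2\bar x_n}}{2\pi}\arcsin\frac{\Delta\bar x_n+\Delta u_n}A,\qquad n\ge0 .
\]
If $\sup_{n\ge0}|u_n|\le a$, the argument of the arcsine has modulus at most $(\frac12+4a)/A<0.116<\sin2\pi a$. So the right-hand side maps this ball into itself. Its Lipschitz constant is at most $4/(2\pi A\sqrt{1-0.116^2})<1$. The contraction principle gives the solution and its continuity in $t$.
\end{proof}

In particular, some orbits have unbounded momentum, so the unbounded case of Sect.~\ref{sec:chirikov} holds.

\begin{lemma}
\label{lem:size}
Let $\rho=\frac14+a=0.27$. The projection of any island to either coordinate axis lies in an interval $[c-\rho,c+\rho]$ with $c\in\frac14+\frac12\Z$.
\end{lemma}

\begin{proof}
Let $(s,s')\in(\frac12\Z)^2$. Apply Lemma~\ref{lem:shadow} with $(\bar x_{-1},\bar x_0)=(s,s')$. Take $\Delta\bar x_n=\frac12$ when $n$ is a positive square, and $\Delta\bar x_n=0$ otherwise. The resulting orbits have $p_n=\sqrt n/2+O(1)$, which is incompatible with Eq.~(\ref{eq:island}). Hence $\widetilde\I$ contains the graph of a continuous function over $[s-\frac12-a,s+\frac12+a]$ with values in $[s'-a,s'+a]$. Eq.~(\ref{eq:second}) is invariant under $n\mapsto-1-n$, and Eq.~(\ref{eq:island}) covers negative times. So $\widetilde\I$ also contains the reflections of all these graphs in the diagonal.

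Consider the square of half-side $a$ centred at $(s,s')$. The horizontal graphs attached to $(s,s')$ and $(s+\frac12,s')$ cross it from left to right. A reflected graph crosses it from bottom to top, and so joins them. Therefore each strip $|x_0-s'|\le a$ contains a path in $\widetilde\I$ running from $-\infty$ to $+\infty$. The same holds for the vertical strips.

No island crosses such a path. So its projection to either axis is an open interval containing no interval $[s-a,s+a]$ with $s\in\frac12\Z$. The claim follows.
\end{proof}

\subsection{Results}

\subsubsection{Typical orbits}

\begin{theorem}
\label{thm:threshold}
Let $K\ge32$. Almost every orbit with $\lambda>\ln2$ lies in $\Sea$. Hence almost all such orbits have the same mLE and the same HEs $H^\pm$, with $H^-\ge1/2$.
\end{theorem}

The proof counts the periodic orbits of an island in the complex domain, as Friedland and Milnor did for H\'enon maps \cite{FM}.

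\begin{proof}
By Eq.~(\ref{eq:equal}), which is trivial if $m(\Lambda)=0$, it suffices to show that $\lambda\le\ln2$ a.e.\ in each island $\widetilde U$. Let $U\subset\T^2$ be its projection, and let $L$ be the period of $U$.

One has $F^{n+L}\widetilde U=F^n\widetilde U+(e_{n-1},e_n)$, with integers $e_n$ satisfying $\Delta e_n=0$. By Lemma~\ref{lem:size} there are $c_n\in\frac14+\frac12\Z$, chosen with $c_{n+L}=c_n+e_n$, such that $u_n=x_n-c_n$ lies in $[-\rho,\rho]$ for every orbit starting in the closure of $\widetilde U$. The sequences $s_n=\sin2\pi c_n=\pm1$ and $t_n=s_n\Delta c_n$ are $L$-periodic, and Eq.~(\ref{eq:second}) reads
\begin{equation}
A\cos2\pi u_n-t_n=s_n\Delta u_n .
\label{eq:system}
\end{equation}
Since this system has a solution with all $|u_n|\le\rho$,
\begin{equation}
-0.126A-1.08\le t_n\le A+1.08 .
\label{eq:t}
\end{equation}

Let $N$ be a multiple of $L$, and let $z\in\overline U$ be fixed by $f^N$. Lift $z$ to the closure of $\widetilde U$. Then $u_{n+N}-u_n$ is an integer of modulus at most $2\rho<1$, so it vanishes. Distinct points $z$ thus give distinct $N$-periodic solutions of Eq.~(\ref{eq:system}).

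To count these, let $\Omega=\{u\in\mathbb C:|\operatorname{Re}u|<\frac12,\ |\operatorname{Im}u|<\frac12\}$. On $\overline\Omega^N$, with cyclic indices, $|\Delta u_n|\le2\sqrt2<3$. On the vertical sides of $\Omega$, $\cos2\pi u$ is real and at most $-1$. There Eq.~(\ref{eq:t}) gives
\[
|A\cos2\pi u-t_n|\ge0.874A-1.08>3 .
\]
On the horizontal sides $|\cos2\pi u|\ge\sinh\pi>11$, so the same quantity exceeds $10A-1.08>3$.

Hence, if the right-hand side of Eq.~(\ref{eq:system}) is multiplied by any $\eta\in[0,1]$, no solution lies on the boundary of $\Omega^N$. The topological degree of the system on $\Omega^N$ is therefore independent of $\eta$. For $\eta=0$ the equations decouple. Since $-1<t_n/A<1.22$, each has exactly two roots in $\Omega$, counted with multiplicity. So the degree is $2^N$. A holomorphic system with no zeros on the boundary of a bounded domain has finitely many zeros inside, each of positive local degree. Thus $f^N$ has at most $2^N$ fixed points in $\overline U$.

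Now take a chaotic component of $G=f^L$ in $U$. By (P1) its entropy is $L\lambda$, where $\lambda$ is the mLE of $f$ on it. The transitive set $\Gamma$ given by (P4) meets the open $G$-invariant set $U$, so $\Gamma\subset\overline U$. The count above gives $L\lambda-\varepsilon\le L\ln2$ for every $\varepsilon>0$. Hence $\lambda\le\ln2$.
\end{proof}

Theorem~\ref{thm:threshold} also shows that the second alternative of Theorem~\ref{thm:main} does occur. By Ref.~\cite{Slijepcevic}, $\lambda\le\ln(K+4)$, and there are absolute constants $C_0,K_0$ such that $\int\lambda\,dm\ge\ln(K+4)-C_0$ for $K\ge K_0$. Since $\lambda\le\ln2$ a.e.\ outside $\Sea$,
\begin{equation}
m(\Sea)\ge1-\frac{C_0}{\ln(K/2+2)}\qquad\text{for }K\ge\max\{K_0,32\}.
\label{eq:area}
\end{equation}
This is the only use made of that preprint.

\subsubsection{Exceptional orbits}

\begin{theorem}
\label{thm:exceptional}
Let $K\ge32$ and $0<H<1$. There is an orbit with HE equal to $H$ and with $\lambda\ge\ln(K/2)$.
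\end{theorem}

\begin{proof}
Put $\vartheta_j=2\pi/2^j$, and consider the Weierstrass-type series
\[
y_n=\varepsilon\sum_{j\ge2}2^{jH}(\cos\vartheta_jn-1).
\]
For small $\varepsilon>0$, $|y_{n+1}-y_n|\le\varepsilon\sum_j2^{jH}\vartheta_j\le\frac12$. Choose $\bar x_n\in\frac12\Z$ with $\bar x_n-\bar x_{n-1}=\lfloor2y_n\rfloor/2$ for $n\ge1$ and with $\Delta\bar x_0=0$. Lemma~\ref{lem:shadow} gives an orbit with $p_n=y_n+O(1)$ and $|\cos2\pi x_n|>0.99$ for $n\ge0$.

The variational equation is $\delta_{n+1}=(2+K\cos2\pi x_n)\delta_n-\delta_{n-1}$. Starting from $\delta_{-1}=0$ and $\delta_0=1$, induction gives $|\delta_{n+1}|\ge(0.99K-3)|\delta_n|\ge\frac K2|\delta_n|$. So $\lambda\ge\ln(K/2)$.

Let $M_w(\vartheta)=w^{-1}\sum_{k=0}^{w-1}e^{-ik\vartheta}$. Then $|1-M_w(\vartheta)|\le\min\{2,w\vartheta\}$. For fixed $w$, the difference between $y_n$ and its moving average is therefore a uniformly convergent trigonometric series. Its mean square is
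\[
\frac{\varepsilon^2}2\sum_{j\ge2}4^{jH}|1-M_w(\vartheta_j)|^2=O(w^{2H}).
\]
Also $|M_w(\vartheta_j)|\le\pi/(w\vartheta_j)\le\frac12$ when $2^j\le w$. The term with the largest such $j$ is at least a constant times $w^{2H}$. So $(y_n)$, and with it $(p_n)$, has HE equal to $H$.
\end{proof}

\section{Discussion and conclusions}
\label{sec:discussion}

The proofs identify a mechanism behind the relation observed in Ref.~\cite{Tarnopolski}. A positive mLE on a set of positive area makes certain orbit segments interchangeable. Outside the islands, the topology forces two such segments to transfer different amounts of momentum. They occur with positive frequency, and so produce fluctuations at least as large as those of a random walk. Inside the islands the momentum is locked, whatever the mLE.

This is consistent with the two peaks, near $H=0$ and slightly above $H=1/2$, reported there for the Chirikov map. For typical chaotic orbits, values strictly between $0$ and $1/2$ cannot persist as the series and the windows grow. The different value $H\sim1$ reported for the 2D Froeschl\'e map cannot reflect a difference between the two dynamics at equal parameters, by Sect.~\ref{sec:froeschle}. The comparison is qualitative, because the numerical study used finite series started on the line $p_0=0$, which has zero area.

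The results can be summarized as follows:
\begin{enumerate}
\item For every $K$, the chaotic orbits that are not locked form, up to a null set, at most one ergodic component. It is Bernoulli.
\item On this component the lower HE is at least $1/2$, for both the DMA and the rescaled range. Typical chaotic orbits therefore never have $0<H<1/2$.
\item For $K\ge32$, almost every orbit with $\lambda>\ln2$ belongs to this component, so its HEs depend on $K$ alone.
\item For $K\ge32$, exceptional chaotic orbits attain every $H\in(0,1)$.
\end{enumerate}

Three questions are not settled here. First, the equality $H=1/2$ in the sea is not claimed, and numerical evidence of superdiffusion near accelerator modes \cite{MR} suggests that it fails for some $K$. Second, positivity of the area of the sea is obtained, through Eq.~(\ref{eq:area}), only for very large $K$. Third, orbits with $\lambda=0$ inside the region of instability are not classified. If they fill zero area, then almost every orbit with $\lambda=0$ has $H=0$ or $H=1$, and the classification covers almost all of the phase space.

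\end{document}
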